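\documentclass[11pt,a4paper]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{framed}
\usepackage{enumitem}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\q}{q^*}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\NP}{\mathsf{NP}}

\begin{document}

\title{The complexity of approximating the maximum modularity\\ of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Communities in networks are commonly found by searching for a vertex partition of high \emph{modularity}. The maximum modularity is $\NP$-hard to approximate within any constant factor, and the best known additive approximation, with error $0.379$, has not been accompanied by any lower bound. We show that the multiplicative hardness disappears if the graph is sparse, or if its modularity is bounded away from zero: there is a randomised FPT $0.15$-approximation parameterised by the average degree, and another parameterised by the reciprocal of the maximum modularity. In the opposite direction, we prove that some constant additive error is $\NP$-hard to achieve even on graphs of bounded degree, which answers a question of Meeks and Skerman. Under the Small-Set Expansion Hypothesis the same holds for additive error $0.22$. Finally, in a graph of modularity $1-\eps$ one can find a partition of modularity $1-O(\sqrt{\eps\log(1/\eps)})$, and we show that this rate is optimal if and only if the search form of that hypothesis is true.
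\end{abstract}

\section{Introduction}

A basic task in the analysis of a large network is to divide its vertices into communities. The usual measure of success is the modularity of Newman and Girvan~\cite{NG}, and heuristics such as the Louvain method~\cite{louvain} are designed to make it large. They come with no bound on their distance from the optimum. We ask here what bounds any efficient algorithm can offer for the following problem.

\begin{framed}
\noindent \textsc{Maximum Modularity}\\
\textit{Input:} A simple graph $G$.\\
\textit{Problem:} Find a partition of $V(G)$ whose modularity is as large as possible.
\end{framed}

Write $\q(G)\in[0,1]$ for the optimum. Brandes et al.~\cite{brandes} proved that computing $\q(G)$ is $\NP$-hard. DasGupta and Desai~\cite{DD} proved APX-hardness, using dense graphs whose modularity tends to zero, and Dinh, Li and Thai~\cite{DLT} ruled out every constant factor. Multiplicative guarantees are known for a few sparse classes: a factor $\Omega(1/\log d)$ for $d$-regular graphs with $d\le n/(2\ln n)$~\cite{DD}, a constant factor for certain power-law degree sequences~\cite{DT}, and a factor $1-\eps$ for graphs of bounded treewidth~\cite{MS}. Meeks and Skerman~\cite{MS} asked whether this last result extends to classes of bounded expansion.

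For general graphs, attention has turned to additive error. The error $0.4672$ of~\cite{DLT} was reduced to $0.42084$ by Kawase, Matsui and Miyauchi~\cite{KMM}, and recently to $0.3790$ by Garc\'ia-Soriano and Miyauchi~\cite{GM}. These bounds are empty when $\q(G)\le 0.379$, whereas the values reported as typical in~\cite{NG} lie between $0.3$ and $0.7$. It is pointed out in~\cite{KMM} that no additive inapproximability result was known, and we are not aware of a later one.

Our main positive result is an algorithm which, for every simple graph and every $\eps>0$, finds a partition of modularity at least $0.154\,\q(G)-\eps$ in time $f(\eps)n^{O(1)}$ (Theorem~\ref{thm:main}). The constant rises to $0.263$ if the maximum degree is small compared with the number of edges. Combining this with a description of the sparse graphs of very small modularity, we obtain an FPT $0.15$-approximation parameterised by average degree (Theorem~\ref{thm:sparse}). Thus one absolute constant serves for all sparse classes.

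On the negative side, we show that a small constant additive error is $\NP$-hard to achieve on graphs of bounded degree (Theorem~\ref{thm:np}), so the answer to the question from~\cite{MS} is no unless $\mathsf{P}=\NP$. Under the Small-Set Expansion Hypothesis of Raghavendra and Steurer~\cite{RS}, the best additive error lies between $0.22$ and $0.379$ (Corollary~\ref{cor:sse}). For graphs of modularity close to $1$ we determine the order of the best error under this hypothesis, and show that an assumption of this kind is necessary (Theorem~\ref{thm:equiv}).

Several of our tools have close relatives. The main algorithm separates a low-rank part of the problem from a part with little global correlation, in the spirit of~\cite{BRS,RT}; we do this by semidefinite duality rather than with a hierarchy, which gives the FPT running time. The constant $9/(8\pi)$ in its analysis appears in the work of Khot and Naor~\cite{KN} on clustering with positive semidefinite kernels. The modularity matrix, however, has a negative diagonal, a difficulty already stressed in~\cite{DD}, and vertices of very high degree need a separate argument. Our reduction from small-set expansion is a variant of that of Raghavendra, Steurer and Tulsiani~\cite{RST}. A link between small-set expansion and modularity was first used by DasGupta and Desai~\cite{DDsse}, to obtain a subexponential algorithm.

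\subsection{The modularity function}

Let $G=(V,E)$ have $n$ vertices and $m\ge1$ edges. For $A\subseteq V$, let $e(A)$ count the edges inside $A$ and let $\vol(A)$ be the sum of the degrees $d_v$ of its vertices. A partition $\cA$ of $V$ has modularity
\[ q_\cA(G)=\sum_{A\in\cA}\frac{e(A)}{m}-\sum_{A\in\cA}\Big(\frac{\vol(A)}{2m}\Big)^2 . \]
The two sums are the \emph{coverage} and the \emph{degree tax}. The \emph{deficit} $1-q_\cA(G)$ equals the fraction of edges cut plus the degree tax. Isolated vertices have no effect, and we always discard them.

It is convenient to use matrices. A \emph{weighted graph} is a symmetric non-negative $V\times V$ matrix $P$ whose entries sum to $1$; a graph is identified with its adjacency matrix divided by $2m$. Put $w=P\one$ and $B=P-ww^T$, so that $w_v=d_v/2m$ in a graph. Then $B\one=0$ and
\[ q_\cA(P)=\sum_{A\in\cA}\one_A^TB\one_A . \]
We need three simple facts.

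\begin{fact}[see \cite{DD}]\label{fact:few}
Given $\cA$ and $k$, one can find in polynomial time a partition with at most $k$ parts and modularity at least $(1-1/k)q_\cA(P)$.
\end{fact}

Indeed, this is the expected modularity when the parts are merged at random into $k$ groups, and the method of conditional expectations applies.

\begin{fact}[compare \cite{McS}]\label{fact:delete}
Deleting $xm$ edges from $G$, where $x<1$, changes each $q_\cA(G)$ by at most $3x$.
\end{fact}

\begin{proof}
The distribution of a uniformly random oriented edge changes by $x$ in total variation. The coverage is the probability of an event involving one such edge, and the degree tax that of an event involving two independent ones.
\end{proof}

A \emph{fractional partition} is a sequence $p=(p_1,\dots,p_k)$ of vectors in $[0,1]^V$ with sum $\one$. We write $q_p=\sum_ip_i^TBp_i$. Linearity of expectation gives the following.

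\begin{fact}\label{fact:round}
If each vertex $v$ is placed in part $i$ with probability $p_i(v)$, independently, then the expected modularity is $q_p+\sum_vB_{vv}\big(1-\sum_ip_i(v)^2\big)$. In a simple graph $B_{vv}=-w_v^2$.
\end{fact}

\subsection{Notation and definitions}

An \emph{FPT algorithm} with parameter $k$ runs in time $f(k)n^{O(1)}$ for a computable $f$. An \emph{$\alpha$-approximation} returns a partition of modularity at least $\alpha\q(G)$. Our algorithms are randomised and succeed with probability at least $1/2$; repetition increases this. As is customary, we ignore the arbitrarily small numerical errors made in solving convex programs and sampling Gaussians.

We write $w(A)=\sum_{v\in A}w_v$, and $X\preceq Y$ if $Y-X$ is positive semidefinite. A \emph{regular multigraph} is a symmetric matrix of non-negative integers, given in unary, with equal row sums. The \emph{expansion} $\phi(S)$ of a vertex set $S$ in it is the probability that one step of the random walk, started uniformly in $S$, leaves $S$.

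Let $\Psi(t)$ be the probability that a standard Gaussian exceeds $t$. For standard Gaussians $g,g'$ with correlation $\rho\in[0,1]$, define
\[ J_\rho\big(\Psi(t),\Psi(t')\big)=\Pr(g>t,\ g'>t'),\qquad \Gamma_\rho(\mu)=J_\rho(\mu,\mu),\qquad \Lambda_\rho(\mu)=\mu-\Gamma_\rho(\mu). \]

\begin{fact}[see \cite{owen,OD,MN}]\label{fact:gauss}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The function $\Lambda_\rho$ is concave on $[0,1]$, and with $a=\sqrt{(1-\rho)/(1+\rho)}$,
\[ \Lambda_\rho(\Psi(t))=\frac1\pi\int_0^a\frac{e^{-t^2(1+x^2)/2}}{1+x^2}\,dx . \]
\item We have $\Gamma_\rho(\mu)\le\mu^2+\rho\mu$, and $\Psi(t)=\Theta(e^{-t^2/2}/t)$ for $t\ge1$.
\item For $0<\rho<1$, the function $J=J_\rho$ is $1$-Lipschitz in each variable and satisfies $J(x,y)\ge xy$. It is smooth on $(0,1)^2$, where $J_{xx},J_{yy}\le0$ and $J_{xx}J_{yy}=\rho^2J_{xy}^2$.
\end{enumerate}
\end{fact}

\section{Positive results}

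We first give the general algorithm, then use it to handle sparse graphs, and finally consider graphs whose modularity is close to $1$.

\subsection{Parameterisation by the modularity}\label{sec:main}

The aim of this section is the following theorem. Taking $\eps=0.004\,q_0$ in it gives a $0.15$-approximation for graphs with $\q(G)\ge q_0$, in FPT time with parameter $1/q_0$.

\begin{thm}\label{thm:main}
Given $\eps>0$ and a simple graph $G$ with maximum degree $\Delta$, one can find in time $2^{(1/\eps)^{O(1)}}n^{O(1)}$ a partition $\cA$ with
\[ q_\cA(G)\ \ge\ \max\Big\{0.154\,\q(G),\ \ 0.263\,\q(G)-\frac{\Delta}{m}\Big\}-\eps . \]
\end{thm}

The proof uses a semidefinite program whose value $\nu$ measures how strongly unit vectors can be correlated along the edges while being almost uncorrelated on typical pairs. Rounding a primal solution gives modularity about $\frac{9}{8\pi}\nu$. A dual solution shows that, up to an error $\nu$, the modularity is a concave function in all but boundedly many directions, and this lets us reach $\q-\nu$. Vertices of very high degree cause a loss in the first rounding, and we show that a partition into stars does well whenever that loss is significant.

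It suffices to prove the theorem with error $O(\eps)$, for $\eps\le1/2$. If $m\le\eps^{-7}$ we use exhaustive search. Otherwise, call $v$ a \emph{hub} if $w_v\ge\eps^2$, and let $H$ be the set of hubs. At most $\eps^{-4}\le\eps^3m$ edges join two hubs, and by Fact~\ref{fact:delete} we may delete them. Keeping the set $H$ and updating $m$, $P$ and $w$, we then have
\begin{equation}\label{eq:hubs}
|H|\le\eps^{-2},\qquad e(H)=0,\qquad w_u\ge\eps^2/2\ \ (u\in H),\qquad w_v\le2\eps^2\ \ (v\notin H).
\end{equation}
Set $W=\diag(w)$ and $\delta=\eps^4/2$, and define
\begin{equation}\label{eq:sdp}
\nu=\max\Big\{\sum_{u,v}P_{uv}X_{uv}\ :\ X\succeq0,\ \ X_{vv}\le1\text{ for all }v,\ \ W^{1/2}XW^{1/2}\preceq\delta I\Big\}.
\end{equation}
Note that $0\le\nu\le1$. We begin with the dual.

\begin{lma}\label{lma:dual}
In time $2^{(1/\eps)^{O(1)}}n^{O(1)}$ one can sample a partition with expected modularity at least $\q-\nu-O(\eps)$.
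\end{lma}

\begin{proof}
Both \eqref{eq:sdp} and its dual are strictly feasible. We can therefore find a diagonal matrix $Y_0\succeq0$ and a matrix $L\succeq0$ with
\[ \tr Y_0+\delta\tr L=\nu\qquad\text{and}\qquad P\preceq Y_0+W^{1/2}LW^{1/2}. \]
As $\tr L\le1/\delta$, the number $r$ of eigenvalues of $L$ exceeding $\eps$ is at most $1/(\delta\eps)$. Call them $\lambda_1,\dots,\lambda_r$, choose orthonormal eigenvectors $y_1,\dots,y_r$, and put $\ell_j=\sqrt{\lambda_j}\,W^{1/2}y_j$ and $Y=Y_0+\eps W$. Then $\tr Y\le\nu+\eps$ and
\begin{equation}\label{eq:concave}
B\preceq P\preceq Y+\sum_{j=1}^r\ell_j\ell_j^T .
\end{equation}
Also $|\ell_j\cdot x|\le\delta^{-1/2}$ for all $x\in[0,1]^V$.

Let $k=\lceil1/\eps\rceil$. For $\tau\in\mathbb{R}^{k\times r}$ and a fractional partition $p$ with $k$ parts, set
\[ F_\tau(p)=q_p-\sum_ip_i^TYp_i-\sum_{i,j}(\ell_j\cdot p_i-\tau_{ij})^2 . \]
Clearly $F_\tau(p)\le q_p$, and $F_\tau$ is concave by \eqref{eq:concave}. Let $\tau$ range over a grid that comes within Euclidean distance $\sqrt\eps$ of every point of $[-\delta^{-1/2},\delta^{-1/2}]^{k\times r}$. For each $\tau$, and each of the $k^{|H|}$ integral assignments of the hubs, maximise $F_\tau$ over the fractional partitions that extend this assignment. (Searching the non-concave directions on a grid goes back at least to Vavasis~\cite{vavasis}.) This requires $2^{(1/\eps)^{O(1)}}$ convex programs.

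By Fact~\ref{fact:few}, some integral $p^*$ with $k$ parts has $q_{p^*}\ge\q-\eps$. It satisfies $\sum_i(p^*_i)^TYp^*_i=\tr Y$, so $F_\tau(p^*)\ge\q-\nu-3\eps$ for some grid point $\tau$. Hence the best solution $p$ that we find has $q_p\ge\q-\nu-3\eps$. Since $p$ is integral on $H$, rounding it as in Fact~\ref{fact:round} loses at most $\sum_{v\notin H}w_v^2\le2\eps^2$.
\end{proof}

To round the primal solution, divide the plane into three sectors of angle $2\pi/3$ at the origin. Two standard Gaussian vectors in $\mathbb{R}^2$ with cross-covariance $xI$ lie in the same sector with probability $1/3+D(x)$, where
\[ D(x)=\frac{3}{4\pi^2}\big(\arccos^2(-x)-\arccos^2(x/2)\big); \]
see~\cite{GW,dKPW}. We need a linear lower bound that is valid for negative $x$ too.

\begin{lma}\label{lma:D}
Let $\kappa=9/(8\pi)$. For all $x\in[-1,1]$ we have $D(x)\ge\kappa x$ and $|D(x)|\le|x|$.
\end{lma}

\begin{proof}
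For $y\in[0,1]$ put $\alpha=\arcsin y$ and $\beta=\arcsin(y/2)$, so that
\[ D(\pm y)=\pm\frac{3}{4\pi^2}(\alpha+\beta)\big(\pi\pm(\alpha-\beta)\big). \]
Since $3y/2\le\alpha+\beta\le2\pi y/3$ and $0\le\alpha-\beta\le\pi/2$, we get $|D(\pm y)|\le y$ and $D(y)\ge\kappa y$. The inequality $D(-y)\ge-\kappa y$ is equivalent to $\pi(\alpha-\sin\alpha)+\pi(\beta-\sin\beta)+\beta^2\le\alpha^2$, and so follows from
\[ \beta^2+\pi\beta^3/6\ \le\ \alpha^2-\pi\alpha^3/6 . \]
For $\alpha\le4/\pi$ this holds because $\beta\le\alpha/2$. On $[4/\pi,\pi/2]$ the right side is concave and exceeds $0.43$ at both ends, while the left side is less than $0.35$ because $\beta\le\pi/6$.
\end{proof}

We now introduce the quantities that control the hubs. Let $S$ be the set of non-hubs that have a non-hub neighbour, and let $Z=V\setminus(H\cup S)$. For $u\in H$, let $a_u$ be the fraction of the neighbours of $u$ that lie in $S$. Put
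\[ s=\frac{|S|}{2m},\qquad \zeta=\frac{e(S)}{m},\qquad h=w(H),\qquad c=1-\frac1h\sum_{u\in H}w_ua_u , \]
with $c=0$ if $H=\emptyset$. Every edge lies inside $S$ or has exactly one end in $H$, so $\zeta+2h=1$. Moreover $\zeta\ge s$ and $w(Z)=hc$. Because $G$ is simple,
\begin{equation}\label{eq:simple}
w_ua_u\le s\qquad\text{for all }u\in H.
\end{equation}
Let $z\in[0,1]^V$ equal $1$ on $S$, $0$ on $Z$ and $a_u$ at each hub $u$, and set $b=z^TBz$. Then
\[ b=\zeta+\sum_{u\in H}2w_ua_u^2-\Big(\zeta+\sum_{u\in H}2w_ua_u\Big)^2 . \]
This is the variance of a random variable that equals $1$ with probability $\zeta$ and $a_u$ with probability $2w_u$. Replacing the values $a_u$ by their mean $1-c$ cannot increase the variance, so
\begin{equation}\label{eq:b}
b\ \ge\ 2h\zeta c^2\ \ge\ 2hsc^2 .
\end{equation}

\begin{lma}\label{lma:primal}
In polynomial time one can sample a partition with expected modularity at least $\kappa\nu-\sum_vw_v^2-O(\eps)$, and another with expected modularity at least $\kappa\nu-\frac5{12}s-O(\eps)$.
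\end{lma}

\begin{proof}
Let $X$ be optimal in \eqref{eq:sdp}. The matrix $W^{1/2}XW^{1/2}$ has trace at most $1$ and eigenvalues in $[0,\delta]$, so
\begin{equation}\label{eq:global}
\sum_{u,v}w_uw_v|X_{uv}|\le\Big(\sum_{u,v}w_uw_vX_{uv}^2\Big)^{1/2}\le\sqrt\delta\le\eps .
\end{equation}
Raising the diagonal entries of $X$ to $1$ keeps it positive semidefinite. We can thus sample standard Gaussian vectors $g_v\in\mathbb{R}^2$ with cross-covariances $X_{uv}I$ for $u\ne v$. The first partition groups the vertices by the sector containing $g_v$. As $B\one=0$, its expected modularity is $\sum_{u\ne v}B_{uv}D(X_{uv})-\frac23\sum_vw_v^2$. Lemma~\ref{lma:D} and \eqref{eq:global} give the stated bound.

The second partition has parts $A_0,\dots,A_3$. The vertices of $S$ are divided among $A_1,A_2,A_3$ by sector, and $Z$ goes to $A_0$. Independently of everything else, each hub $u$ goes to $A_0$ with probability $1-a_u$, and to each other part with probability $a_u/3$. The marginals form the fractional partition $p=(\one-z,z/3,z/3,z/3)$, for which $q_p=\frac43b$. Correcting for the dependent pairs and for the diagonal, the expected modularity is
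\[ \frac43b+\sum_{\substack{u,v\in S\\ u\ne v}}B_{uv}D(X_{uv})-\frac23\sum_{v\in S}w_v^2-\sum_{u\in H}w_u^2a_u\Big(2-\frac43a_u\Big). \]
For a hub $u$ we have $|X_{uv}|\le\sqrt{X_{uu}}\le\sqrt{\delta/w_u}\le\eps$. Hence $\sum_{u,v\in S}P_{uv}X_{uv}\ge\nu-\eps$, and the first sum is at least $\kappa\nu-2\eps$. The second sum is at most $2\eps^2$. By \eqref{eq:simple}, the third is at most $sh(\frac23+\frac43c)$. Using \eqref{eq:b}, the total is at least
\[ \kappa\nu-sh\Big(\frac23+\frac43c-\frac83c^2\Big)-O(\eps). \]
The bracket is at most $5/6$ and $h\le1/2$, which proves the lemma.
\end{proof}

\begin{lma}\label{lma:stars}
In polynomial time one can sample a partition with expected modularity at least $\max\{b,\frac7{16}s\}-O(\eps)$.
\end{lma}

\begin{proof}
As $G[S]$ has no isolated vertices, it has a spanning star forest with at least $|S|/2=sm$ edges. Turn each leaf whose degree in $G$ exceeds $1/\eps$ into a one-vertex star. This removes at most $2\eps m$ edges from the forest, and afterwards every star $A$ has $w(A)\le2\eps^2(1+1/\eps)\le4\eps$. Take the stars as parts; together they contribute at least $s-6\eps$.

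Independently, make each hub $u$ a part by itself with probability $a_u$. These parts contribute $-\sum_{u\in H}w_u^2a_u$ in expectation. All remaining vertices form a single part. Its indicator vector has independent entries and mean $\one-z$, so its expected contribution is $b-\sum_{u\in H}w_u^2a_u(1-a_u)$. By \eqref{eq:simple}, the expected modularity is at least
\[ s+b-sh(1+c)-6\eps . \]
This is at least $b-6\eps$, since $h(1+c)\le1$. By \eqref{eq:b} it is also at least $s-sh(1+c-2c^2)-6\eps$, and $h(1+c-2c^2)\le9/16$.
\end{proof}

We can now combine the three lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q$ be the largest of the four expectations in Lemmas~\ref{lma:dual}, \ref{lma:primal} and~\ref{lma:stars}. Up to errors $O(\eps)$, we have $s\le\frac{16}7Q$, hence $\kappa\nu\le Q+\frac5{12}s\le\frac{41}{21}Q$, and hence
\[ \q\le Q+\nu\le\Big(1+\frac{41}{21}\cdot\frac{8\pi}9\Big)Q . \]
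The constant is less than $6.46<1/0.154$. Similarly $\kappa\q\le(1+\kappa)Q+\sum_vw_v^2+O(\eps)$. Here $\kappa/(1+\kappa)>0.263$ and $\sum_vw_v^2\le\max_vw_v$, which is at most the original value of $\Delta/m$. Modularity lies in $[-1,1]$, so by Markov's inequality the best of $O(1/\eps)$ samples from each distribution has modularity at least $Q-\eps$ with probability at least $1/2$.
\end{proof}

\begin{cor}\label{cor:maxdeg}
\textsc{Maximum Modularity} has an FPT $\frac14$-approximation parameterised by maximum degree.
\end{cor}

\begin{proof}
A spanning star forest with at least $n/2\ge m/\Delta$ edges shows that $\q\ge1/\Delta-\Delta^2/m$. If $m\ge400\Delta^3$, then $\q\ge1/(2\Delta)$ and we apply Theorem~\ref{thm:main} with $\eps=1/(400\Delta)$. Otherwise we search exhaustively.
\end{proof}

\subsection{Parameterisation by average degree}

A graph of bounded average degree can have modularity zero, or arbitrarily close to zero, so Theorem~\ref{thm:main} does not by itself give a multiplicative guarantee. In this section we close the gap. Recall that isolated vertices have been discarded.

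\begin{thm}\label{thm:sparse}
\textsc{Maximum Modularity} has an FPT $0.15$-approximation parameterised by the average degree of the input graph.
\end{thm}

We shall show that a sparse graph of very small modularity nearly has a small vertex cover, and then use the following result.

\begin{fact}[Theorem 2.1 of \cite{MS}, and the remark after its proof]\label{fact:vc}
A partition of maximum modularity can be found in FPT time parameterised by the size of a minimum vertex cover.
\end{fact}

\begin{lma}\label{lma:structure}
There is an absolute constant $c_0>0$ with the following property. Let $G$ have average degree $d$, put $\eps=c_0/d^8$, and suppose that $m>\eps^{-7}$ and $\q(G)\le\eps$. Then there is a vertex $v$ of degree at most $2d$ whose neighbourhood $N(v)$ meets all but at most $m/(36d^2)$ edges.
\end{lma}

\begin{proof}
Delete the edges between hubs and use the notation of Section~\ref{sec:main}. We still have $\q=O(\eps)$, so Lemma~\ref{lma:stars} gives $s=O(\eps)$ and $b=O(\eps)$. At least $n/2\ge m/d$ vertices have degree at most $2d$, and $|S|+|H|=O(\eps m)$. For small $c_0$, the set $Z_0$ of vertices in $Z$ of degree at most $2d$ therefore has size at least $m/(2d)$. In particular $hc=w(Z)\ge1/(4d)$. Now \eqref{eq:b} gives $b\ge4\zeta(hc)^2$, so $\zeta=O(d^2\eps)$.

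Delete the edges inside $S$ as well. What remains is a bipartite graph $G'$ with $H$ as one side, and $\q(G')=O(d^2\eps)$ by Fact~\ref{fact:delete}. From now on $P$, $B$ and $w$ refer to $G'$; non-hubs have $w_v\le4\eps^2$. Let $v$ be the non-hub end of a uniformly random edge of $G'$, and let $\mu_v\in\mathbb{R}^H$ be the uniform distribution on its neighbours. Then $\bar\mu=\E_v\mu_v$ is the distribution of the other end, so $\bar\mu(u)=2w_u$.

For $T\subseteq H$, let $x$ equal $\one_T$ on $H$ and $\mu_v(T)$ at each non-hub $v$. Then $x^TPx=\E_vx_v^2$ and $w\cdot x=\E_vx_v$, so $x^TBx=\Var_v\mu_v(T)$. The fractional partition $(x,\one-x)$ is integral on $H$, and Fact~\ref{fact:round} yields
\[ 2\Var_v\mu_v(T)\le\q(G')+4\eps^2=O(d^2\eps). \]
The entries of $\mu_v-\bar\mu$ sum to zero, so the average of $\Var_v\mu_v(T)$ over all $T\subseteq H$ is $\frac14\E_v\|\mu_v-\bar\mu\|^2$. Since $\Pr(v\in Z_0)\ge1/(2d)$, some $v\in Z_0$ has $\|\mu_v-\bar\mu\|^2=O(d^3\eps)$. By Cauchy--Schwarz,
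\[ \bar\mu(N(v))\ge1-\sqrt{2d}\,\|\mu_v-\bar\mu\|=1-O(d^2\sqrt\eps). \]
The left side is the fraction of edges of $G'$ that meet $N(v)$. No edge at $v$ was deleted, and only an $O(d^2\eps)$ fraction of all edges were. So $N(v)$ misses a fraction $O(d^2\sqrt\eps)=O(\sqrt{c_0}/d^2)$ of the edges of $G$, which suffices for small $c_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Take $\eps$ as in Lemma~\ref{lma:structure}; we may assume that $m>\eps^{-7}$. We compute several partitions and return the best. The first comes from Theorem~\ref{thm:main} with error $0.004\eps$, and it suffices if $\q(G)>\eps$.

Suppose that $\q(G)\le\eps$. By trying every vertex we find $v$ as in Lemma~\ref{lma:structure}. Let $xm$ edges miss $N(v)$, so that $x\le1/(36d^2)$, and let $U$ be the set of their ends. Deleting these edges leaves a graph with a vertex cover of size at most $2d$, and Fact~\ref{fact:vc} provides an optimal partition of that graph. By two applications of Fact~\ref{fact:delete}, its modularity in $G$ is at least $\q(G)-6x$.

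On the other hand $e(U)=xm$ and $\vol(U)\le2xm+2d|U|\le6dxm$. The partition $\{U,V\setminus U\}$ therefore has modularity
\[ 2\big(x-w(U)^2\big)\ge2x(1-9d^2x)\ge\tfrac32x . \]
One of these two partitions has modularity at least $\q(G)/5$.
\end{proof}

\subsection{Graphs of high modularity}

The next bound follows from a standard Gaussian threshold rounding (see, for example, \cite{CMM}) of the relaxation used in~\cite{DLT,KMM,GM}. We include it because Section~\ref{sec:hard} shows it to be optimal.

\begin{thm}\label{thm:high}
Given $\eps\le1/10$ and a graph with $\q(G)\ge1-\eps$, one can find in polynomial time a partition of deficit $O(\sqrt{\eps\log(1/\eps)})$.
\end{thm}

\begin{proof}
By semidefinite programming, find unit vectors $y_v$ whose inner products $X_{uv}$ are non-negative and satisfy
\[ \sum_{u,v}P_{uv}(1-X_{uv})+\sum_{u,v}w_uw_vX_{uv}\le\eps . \]
An optimal partition shows that they exist. Note that $\eps\ge\sum_vw_v^2\ge1/n$. Let $\Psi(t)=\eps$, so $1\le t=O(\sqrt{\log(1/\eps)})$. Sample independent standard Gaussian vectors $g_1,g_2,\dots$, and put $v$ in part $i$ for the first $i$ with $g_i\cdot y_v>t$. With high probability $O(\eps^{-1}\log n)$ vectors suffice.

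If $X_{uv}=x$, then $u$ and $v$ share a part with probability $\Gamma_x(\eps)/(2\eps-\Gamma_x(\eps))$. By Fact~\ref{fact:gauss} this is at most $\eps+x$, and its complement is at most $2\Lambda_x(\eps)/\eps=O(t\sqrt{1-x})$. So the expected degree tax is at most $2\eps$ and, by concavity, the expected fraction of edges cut is $O(t\sqrt\eps)$. Markov's inequality finishes the proof.
\end{proof}

\section{Hardness results}\label{sec:hard}

We now turn to lower bounds, all of which hold for simple graphs of bounded degree. Our reductions naturally produce weighted graphs, so we start with a conversion based on the zig-zag product~\cite{RVW}. Put $\omega(P)=\sum_v\max\{0,w_v^2-P_{vv}\}$.

\begin{lma}\label{lma:convert}
For each $\eps>0$ there is $\Delta$ such that the following holds. Given a weighted graph $P$ and an integer $N$ with $NP$ integral, one can construct in time polynomial in $N$ a simple graph $G$ of maximum degree at most $\Delta$ with $\q(G)\ge\q(P)-\eps$. From any partition $\cA$ of $G$ one can compute in polynomial time a partition of $P$ with modularity at least $q_\cA(G)-\eps-\omega(P)$. The same holds with a regular multigraph of degree at most $\Delta$ in place of a simple graph.
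\end{lma}

\begin{proof}
A \emph{blow-up} $\hat P$ of $P$ replaces each vertex $u$ by a set $V_u$ of size proportional to $w_u$, and spreads $P_{uv}$ evenly over $V_u\times V_v$. Clearly $\q(\hat P)\ge\q(P)$. A partition of $\hat P$ defines a fractional partition of $P$ of the same value, which by Fact~\ref{fact:round} and conditional expectations can be rounded with loss at most $\omega(P)$.

Suppose that $\hat P$ has $\hat n$ vertices, and that $M$ is symmetric and non-negative with $\|M-\hat n\hat P\|\le\lambda\le1/2$ in operator norm. For any partition, $\sum_A\one_A^T(M-\hat n\hat P)\one_A$ has absolute value at most $\lambda\hat n$. Also $\|M\one-\one\|_1\le\lambda\hat n$. So, once $M$ is normalised, every partition has the same modularity in $M$ and $\hat P$ up to $O(\lambda)$. It thus suffices to find a graph whose scaled adjacency matrix is this close to a blow-up.

Take the $N$ triples $(u,v,i)$ with $1\le i\le NP_{uv}$, and let $V_u$ consist of those starting with $u$. Let $\Pi$ be the permutation matrix of $(u,v,i)\mapsto(v,u,i)$, and let $K$ average over each $V_u$. Then $K\Pi K=N\hat P$. For a suitable constant $r$, explicit $r$-regular expander multigraphs on the sets $V_u$ have a walk matrix $X$ with $\|X-K\|\le\lambda$. Hence $C=r^2X\Pi X$ is an $r^2$-regular multigraph with $\|C/r^2-N\hat P\|\le2\lambda$.

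To obtain a simple graph, fix a constant $t$ and simple graphs on $t$ vertices with adjacency matrices $E_0=0,E_1,\dots,E_{r^2}$ such that $\|E_j-(j/r^2)\one\one^T\|\le\lambda t/r^2$. Random graphs show that these exist for large $t$. Replace each entry $j$ of $C$ by the block $E_j$. The result $C'$ is a simple graph of maximum degree at most $r^2t$. Each row of $C$ has at most $r^2$ non-zero entries, so $\|C'-C\otimes\one\one^T/r^2\|\le\lambda t$. Therefore $C'/t$ is within $3\lambda$ of $\hat n\hat P$ for the blow-up with $\hat n=Nt$. Take $\lambda$ to be a small multiple of $\eps$.
\end{proof}

\subsection{$\NP$-hardness of additive approximation}

Graphs of bounded degree have bounded expansion, and a $(1-\eps)$-approximation has additive error at most $\eps$. The following theorem therefore settles the question of~\cite{MS}.

\begin{thm}\label{thm:np}
There are constants $\eps_0>0$ and $\Delta$ such that it is $\NP$-hard to approximate $\q(G)$ within additive error $\eps_0$ on simple graphs of maximum degree at most $\Delta$.
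\end{thm}

\begin{proof}
Dahlhaus et al.~\cite{DJPSY} reduce \textsc{Max Cut} to \textsc{3-Terminal Cut} by replacing each edge with a fixed gadget. Together with the PCP theorem~\cite{ALMSS}, this gives $\beta\in(0,1)$ for which the following task is $\NP$-hard. Given a multigraph $P_0$ with three terminals and $\gamma\in[0,1]$, decide whether the terminals can be pairwise separated by cutting at most a $\gamma$ fraction of the edges, or whether at least a $\gamma+\beta$ fraction is needed.

Let $K=\lceil8/\beta\rceil$ and $\alpha=1/(2K^2)$. Add $K-3$ new vertices, and call these and the terminals \emph{anchors}. Form the weighted graph $P$ from $\alpha P_0$ by adding a loop of weight $(1-\alpha)/K$ at each anchor. Every anchor has $w_v^2\le4/K^2\le P_{vv}$, so $\omega(P)\le\alpha^2$.

In the first case, some partition with one anchor in each part has deficit at most $\alpha\gamma+1/K+\alpha^2$. In the second case, a partition that separates all the anchors has deficit at least
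\[ \alpha(\gamma+\beta)+(1-\alpha)^2/K\ \ge\ \alpha\gamma+1/K+\tfrac34\alpha\beta . \]
Any other partition has degree tax at least $(1-\alpha)^2(1/K+2/K^2)\ge1/K+2\alpha$, so it obeys the same final bound. As $\alpha\le\beta/128$, Lemma~\ref{lma:convert} with error $\alpha\beta/8$ leaves a gap of at least $\alpha\beta/4$ between the two cases.
\end{proof}

\subsection{Hardness from small-set expansion}

Much larger gaps follow from the hardness of the next problem. A \emph{$\delta$-set} in an $n$-vertex graph is a set of $\lfloor\delta n\rfloor$ vertices.

\begin{framed}
\noindent \textsc{Small-Set Expansion}, $\mathrm{SSE}(\eta,\delta)$\\
\textit{Input:} A regular multigraph that contains a $\delta$-set of expansion at most $\eta$.\\
\textit{Problem:} Find a $\delta$-set of expansion less than $1-\eta$.
\end{framed}

The \emph{Small-Set Expansion Hypothesis}~\cite{RS} states that for each $\eta\in(0,1/2)$ there is $\delta\in(0,1/2]$ for which it is $\NP$-hard to distinguish such inputs from those in which every $\delta$-set has expansion at least $1-\eta$. Its \emph{search form} states that for each $\eta$ there is $\delta$ for which $\mathrm{SSE}(\eta,\delta)$ has no randomised polynomial-time algorithm. The hypothesis implies its search form unless $\NP\subseteq\mathsf{BPP}$. Define
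\[ \gamma(\rho)=\sup_{0<\mu\le1}\Big(\frac{\Gamma_\rho(\mu)}{\mu}-\mu\Big). \]

\begin{thm}\label{thm:sse}
For every rational $\rho\in(0,1)$ and every $\eps>0$ there are $\eta>0$ and $\Delta$ with the following property. For each $\delta\in(0,1/2]$, a sufficiently large regular multigraph $F$ can be transformed in polynomial time into a simple graph $G$ of maximum degree at most $\Delta$ such that:
\begin{enumerate}[label=(\alph*)]
\item if $F$ has a $\delta$-set of expansion at most $\eta$, then $\q(G)\ge\rho/(2-\rho)-\eps$;
\item from any partition of $G$ with modularity more than $\gamma(\rho)+\eps$, one can compute in polynomial time a $\delta$-set of $F$ with expansion less than $1-\eta$.
\end{enumerate}
\end{thm}

The construction is a noisy product of $F$ with unordered coordinates, as in~\cite{RST}. The bounds stated there are asymptotic as $\rho\to1$, while we need explicit bounds at a fixed $\rho$, together with the decoding in (b). We obtain these directly, by adapting the inductive proof of the Majority is Stablest theorem due to De, Mossel and Neeman~\cite{DMN}.

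\begin{proof}
We prove the theorem with errors $O(\eps)$, for $\eps<1/2$. Choose integers $\lambda\ge1$ and $K$ with $e^{-\lambda/2}\le\eps$ and $K\ge\lambda/\eps$. Put $R=\lceil\lambda/\delta\rceil$, so that $\lambda\le R\delta\le2\lambda$. The constant $\eta\le\eps/\lambda$ will be chosen at the end, depending only on $\rho$ and $\eps$.

Let $F$ have $n$ vertices, and give $\Omega=V(F)\times[K]$ the uniform measure. Let $M$ be the random walk operator of $F$, acting on the first coordinate of $\Omega$. Consider the following experiment.
\begin{itemize}
\item Choose $a\in\Omega^R$ uniformly.
\item Obtain $a'$ by keeping each entry of $a$ with probability $\rho$ and resampling it otherwise.
\item Obtain $b$ from $a$, and $b'$ from $a'$, by moving every entry one step according to $M$.
\end{itemize}
All choices are independent. Let $P$ be the joint distribution of the multisets of entries of $b$ and of $b'$. This is a weighted graph, and its entries have a common denominator of polynomial size. Moreover $\omega(P)\le\max_vw_v\le R!/(nK)^R\le\eps$ for large $n$. By Lemma~\ref{lma:convert}, it suffices to prove (a) and (b) for $P$.

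For (a), let $S$ be a $\delta$-set with $\phi(S)\le\eta$ and put $\sigma=|S|/n$, so that $\lambda/2\le R\sigma\le2\lambda$. Label each multiset with the least $j$ such that it meets $S\times\{j\}$, or with $\infty$ if there is no such $j$. Partition the multisets by label. Each part has weight at most $\max\{R\sigma/K,e^{-R\sigma}\}\le2\eps$, which bounds the degree tax.

With probability at least $1-4R\sigma\eta\ge1-8\eps$, none of the $2R$ steps enters or leaves $S\times[K]$. In that case $b,b'$ have the same labels as $a,a'$. Now $a$ and $a'$ both have label $j$ if some entry is kept and lies in $S\times\{j\}$, while all other entries of both tuples avoid $S\times[j]$. These events are disjoint. Writing $x_+=\max\{x,0\}$, the labels of $a$ and $a'$ thus agree with probability at least
\[ \sum_{j=1}^K\frac{R\rho\sigma}{K}\Big(1-\frac{(2-\rho)\sigma j}{K}\Big)_+^{R-1}
\ge\int_{\sigma/K}^{\sigma}R\rho\big(1-(2-\rho)x\big)_+^{R-1}dx
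\ge\frac{\rho}{2-\rho}-\frac{R\sigma}K-e^{-R\sigma}. \]
This proves (a). For (b) we use the following claim.

\begin{claim}\label{clm:stable}
Given a set $A$ of vertices of $P$, one can list in polynomial time a family of $\delta$-sets of $F$ such that, if they all have expansion at least $1-\eta$, then $\one_A^TP\one_A\le\Gamma_\rho(w(A))+O(\eps^2)$.
\end{claim}

Assume the claim for the moment. By Fact~\ref{fact:few} we may suppose, at a cost of $\eps$, that the given partition has at most $\lceil1/\eps\rceil$ parts. List the $\delta$-sets for each part. If none has expansion less than $1-\eta$, the modularity is at most
\[ \sum_A\big(\Gamma_\rho(w(A))-w(A)^2\big)+O(\eps)\le\gamma(\rho)+O(\eps). \]
This proves (b), and it remains to establish the claim.

\begin{proof}[Proof of Claim~\ref{clm:stable}]
Regard $\one_A$ as a symmetric function $f$ on $\Omega^R$, and let $g(a)=\E[f(b)\mid a]$. Then $g$ is symmetric, takes values in $[0,1]$, has mean $w(A)$, and $\one_A^TP\one_A=\E\,g(a)g(a')$. Put
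\[ Z_i=\E[g(a)\mid a_1,\dots,a_i],\qquad \xi_i=Z_i-Z_{i-1}, \]
and define $Z_i'$ and $\xi_i'$ in the same way from $a'$. Let $\beta=(1-\rho)\eps^2$ and $R'=R-\lfloor\beta R\rfloor$.

\emph{Discarding the last coordinates.} In terms of the orthogonal decomposition $g=\sum_{I\subseteq[R]}g_I$ (see~\cite[Chapter 8]{OD}), we have $\E\,g(a)g(a')=\sum_I\rho^{|I|}\|g_I\|^2$. The same sum over $I\subseteq[R']$ equals $\E Z_{R'}Z'_{R'}$. By symmetry $\|g_I\|$ depends only on $|I|$, and at most a $j\beta$ fraction of the $j$-sets fail to lie in $[R']$. Hence
\begin{equation}\label{eq:tail}
\E\,g(a)g(a')\le\E Z_{R'}Z'_{R'}+\beta\max_jj\rho^j\le\E Z_{R'}Z'_{R'}+\eps^2 .
\end{equation}

\emph{Comparison with Gaussians.} Let $\tilde J(x,y)=J_\rho\big(\eps^2+(1-2\eps^2)x,\ \eps^2+(1-2\eps^2)y\big)$. This function is smooth on $[0,1]^2$, is within $2\eps^2$ of $J_\rho$, and satisfies the relations between second derivatives in Fact~\ref{fact:gauss}(c). Condition on the first $i-1$ entries of $a$ and $a'$. Then $\xi_i$ and $\xi_i'$ are mean-zero functions of $a_i$ and $a_i'$, so $|\E\xi_i\xi_i'|\le\rho(\E\xi_i^2\,\E\xi_i'^2)^{1/2}$. In the Taylor expansion of $\tilde J(Z_i,Z_i')$ about $(Z_{i-1},Z'_{i-1})$, the linear term therefore has mean zero and the quadratic term has non-positive mean. Summing over $i\le R'$ and using $xy\le J_\rho(x,y)$, we obtain
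\begin{equation}\label{eq:taylor}
\E Z_{R'}Z'_{R'}\le\Gamma_\rho(w(A))+4\eps^2+C\sum_{i\le R'}\E|\xi_i|^3 ,
\end{equation}
where $C\ge1$ depends only on $\rho$ and $\eps$. Put $\theta=\eps^2/C$.

\emph{Third moments.} Fix $i\le R'$ and condition on $a_1,\dots,a_{i-1}$. For $x\in\Omega$ let $y(x)=\E[f(b)\mid b_i=x]-Z_{i-1}$. Then $|y|\le1$ and $\xi_i=(My)(a_i)$. The entries $b_i,\dots,b_R$ are independent and uniform, and by symmetry $y(b_i),\dots,y(b_R)$ are the mutually orthogonal projections of $f(b)-Z_{i-1}$ onto these entries. Consequently
\[ \|My\|^2\le\|y\|^2\le\frac1{R-i+1}\le\frac1{\beta R}\le\frac\delta\beta . \]
So each of the sets $U=\{|y|>\theta\}$ and $U'=\{|My|>2\theta\}$ has measure at most $\delta/(\beta\theta^2)$. The projection of $U\cup U'$ to $V(F)$ can therefore be split into at most $\ell=\lceil6K/(\beta\theta^2)\rceil$ pieces of size at most $\lceil\delta n/3\rceil$. For each pair of pieces, equal or not, add to our list a $\delta$-set containing both. Doing so for all $i$ and all $a_1,\dots,a_{i-1}$ takes polynomial time.

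Suppose that all listed sets have expansion at least $1-\eta$. Then a step of $M$ from a uniform starting point goes from $U'$ to $U$ with probability at most $\ell^2\eta\delta$. But $|My|\le\theta+M\one_U$, so from every point of $U'$ the walk moves to $U$ with probability at least $\theta$. Thus $U'$ has measure at most $\ell^2\eta\delta/\theta$, and
\[ \E|\xi_i|^3\le2\theta\,\E\xi_i^2+\ell^2\eta\delta/\theta . \]
Now remove the conditioning and sum over $i$. As $\sum_i\E\xi_i^2\le1$ and $R\delta\le2\lambda$, the sum in \eqref{eq:taylor} is at most $2\theta+2\lambda\ell^2\eta/\theta$. With $\eta=\theta^2/(2\lambda\ell^2)$ this equals $3\theta$, and the claim follows from \eqref{eq:tail} and \eqref{eq:taylor}.
\end{proof}

This finishes the proof of Theorem~\ref{thm:sse}.
\end{proof}

We apply the theorem at $\rho=0.9$ and as $\rho\to1$.

\begin{lma}\label{lma:gamma}
We have $\gamma(0.9)\le0.598$, and $1-\gamma(1-\eps/3)=\Omega(\sqrt{\eps\log(1/\eps)})$ as $\eps\to0$.
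\end{lma}

\begin{proof}
For $\rho=0.9$ we must show that $\psi(\mu)=\Lambda_\rho(\mu)+\mu^2-0.402\mu$ is non-negative. Here $a=1/\sqrt{19}$, and Jensen's inequality in Fact~\ref{fact:gauss}(a) gives
\[ \Lambda_\rho(\Psi(t))\ge\frac{\arctan a}{\pi}\exp\Big(-\frac{t^2a}{2\arctan a}\Big)\ge0.07178\,e^{-0.509t^2}. \]
This yields the following values.
\[
\begin{array}{l|ccccc}
t&2&1.5&1.2&0.8&0\\\hline
\mu=\Psi(t)\text{, to six places}&0.022750&0.066807&0.115070&0.211855&0.5\\
\text{lower bound on }\Lambda_\rho(\mu)&0.00937&0.02283&0.03448&0.05182&0.07178\\
\text{lower bound on }\sqrt{\psi(\mu)}&0.027&0.020&0.038&0.107&0.347
\end{array}
\]
Consecutive points $\mu_0<\mu_1$ of the table satisfy $\mu_1-\mu_0\le\sqrt{\psi(\mu_0)}+\sqrt{\psi(\mu_1)}$. Since $\psi(\mu)-\mu^2$ is concave, at $\mu=(1-x)\mu_0+x\mu_1$ with $x\in[0,1]$ we have
\[ \psi(\mu)\ge(1-x)\psi(\mu_0)+x\psi(\mu_1)-x(1-x)(\mu_1-\mu_0)^2\ge\Big((1-x)\sqrt{\psi(\mu_0)}-x\sqrt{\psi(\mu_1)}\Big)^2 . \]
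By concavity $\Lambda_\rho(\mu)/\mu$ is non-increasing, so it exceeds $0.41$ for $\mu\le\Psi(2)$. The case $\mu\ge1/2$ is trivial.

Now let $\rho=1-\eps/3$, so that $a=\Theta(\sqrt\eps)$. Put $t=\sqrt{\log(1/\eps)/2}$ and $\mu_0=\Psi(t)=\Theta(\eps^{1/4}/t)$. By Fact~\ref{fact:gauss}(a), $\Lambda_\rho(\mu_0)=\Theta(a\eps^{1/4})$. Hence $\Lambda_\rho(\mu)/\mu=\Omega(at)$ for $\mu\le\mu_0$, while $\mu=\Omega(at)$ for $\mu\ge\mu_0$. The result follows, as $1-\gamma(\rho)=\inf_\mu(\Lambda_\rho(\mu)/\mu+\mu)$.
\end{proof}

The quantity $\rho/(2-\rho)$ equals $9/11>0.8181$ at $\rho=0.9$, and exceeds $1-2\eps/3$ at $\rho=1-\eps/3$. We deduce the following. For weighted graphs, part (b) can also be read from~\cite{RST}.

\begin{cor}\label{cor:sse}
Assume the Small-Set Expansion Hypothesis. On simple graphs of bounded degree it is $\NP$-hard
\begin{enumerate}[label=(\alph*)]
\item to find a partition of modularity at least $\q-0.22$, or at least $0.74\,\q$;
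\item for each sufficiently small rational $\eps>0$, to distinguish $\q\ge1-\eps$ from $\q\le1-c_1\sqrt{\eps\log(1/\eps)}$. Here $c_1>0$ is an absolute constant and the degree bound depends on $\eps$.
\end{enumerate}
\end{cor}

\subsection{The hypothesis is necessary}

Our last result shows that Theorem~\ref{thm:high} is optimal precisely when small-set expansion is hard. Say that deficit $x$ is \emph{achievable at $\eps$} if some randomised polynomial-time algorithm finds a partition of deficit at most $x$ in every simple graph with $\q\ge1-\eps$.

\begin{thm}\label{thm:equiv}
If the search form of the Small-Set Expansion Hypothesis holds, then the infimum of the deficits achievable at $\eps$ is $\Theta(\sqrt{\eps\log(1/\eps)})$ as $\eps\to0$. If it fails, then this infimum is $O(\sqrt\eps)$.
\end{thm}

\begin{proof}
The first statement follows from Theorem~\ref{thm:high}, Theorem~\ref{thm:sse} and Lemma~\ref{lma:gamma}. For the second, fix $\eta$ such that $\mathrm{SSE}(\eta,\delta)$ can be solved for every $\delta$. Solutions can be checked, so we may make the failure probability negligible. Implied constants may now depend on $\eta$.

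A graph with $\q\ge1-\eps$ has $\omega\le\sum_vw_v^2\le\eps$. By Lemma~\ref{lma:convert}, after doubling $\eps$, we may assume that the input is a regular multigraph $F$ on $n$ vertices with a partition $\cA$ of deficit at most $\eps$. We remove parts from $F$ one at a time, finding each by the random walk amplification of Raghavendra and Schramm~\cite{RSch}, which builds on~\cite{ABS}.

Let $U$ be the set of remaining vertices and put $u=|U|/n$. If $u<8\sqrt{\eps/\eta}$, we make $U$ the last part. Otherwise, let $F_U$ be the regular multigraph on $U$ in which edges leaving $U$ are replaced by loops, and let $M$ be its lazy walk matrix. Put $t=\lfloor\eta u/(4\eps)\rfloor\ge1$, and let $\delta$ be the power of $2$ with
\[ \frac{8\eps}{\eta u^2}\le\delta<\frac{16\eps}{\eta u^2}\le\frac14 . \]
For fixed $\eps$, only finitely many values of $t$ and $\delta$ occur.

We first check that $M^{2t}$, scaled to be integral, is a valid input to $\mathrm{SSE}(\eta,\delta)$. The degree tax of $\cA$ is at most $\eps$, so its parts of size more than $4\eps n/u$ contain at most $|U|/4$ vertices in total. Every other part has size at most $\eta\delta|U|/2$. Group the intersections of these small parts with $U$ greedily into disjoint sets of size between $(1-\eta/2)\delta|U|$ and $\delta|U|$. The groups cover at least $|U|/2$ vertices, and every edge of $F_U$ leaving a group is cut by $\cA$. So some group has expansion at most $2\eps/u$ in $F_U$, and hence at most $2t\eps/u\le\eta/2$ in $M^{2t}$. Extending it arbitrarily gives a $\delta$-set of expansion at most $\eta$.

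The assumed algorithm therefore finds a $\delta$-set $T\subseteq U$ with $\|M^t\one_T\|^2>\eta|T|$, in the Euclidean norm. For some $j<t$, the vector $f=M^j\one_T$ satisfies $\|Mf\|^2\ge\eta^{1/t}\|f\|^2$ and $\|f\|^2\ge\eta|T|$. As the eigenvalues of $M$ lie in $[0,1]$,
\[ f^T(I-M)f\le\|f\|^2-\|Mf\|^2=O(1/t)\|f\|^2 . \]
Let $g=(f-\eta/4)_+$. The entries of $f$ are non-negative and sum to $|T|$. So $g$ has at most $4|T|/\eta$ non-zero entries, and $\|g\|^2\ge\|f\|^2-\eta|T|/2\ge\|f\|^2/2$. Also $g^T(I-M)g\le f^T(I-M)f$. By Cheeger's sweep argument, some level set $A$ inside the support of $g$ has expansion $O(t^{-1/2})=O(\sqrt{\eps/u})$ in $F_U$. Its size is $O(\eps n/u)=O(\sqrt\eps\,n)$. We make $A$ a part, remove it from $U$ and repeat.

All parts have size $O(\sqrt\eps\,n)$, so the degree tax is $O(\sqrt\eps)$. Removing $A$ cuts a fraction $O(\sqrt{\eps/u})\cdot|A|/n$ of the edges and reduces $u$ by $|A|/n$. The total fraction cut is therefore $O\big(\int_0^1\sqrt{\eps/u}\,du\big)=O(\sqrt\eps)$.
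\end{proof}

\section{Conclusions and Open Problems}

\textsc{Maximum Modularity} can be approximated within an absolute constant factor, in FPT time, on all sparse graphs and on all graphs whose modularity is bounded away from zero. Unless $\mathsf{P}=\NP$ it has no approximation scheme, additive or multiplicative, even for bounded degree. For modularity close to $1$, the optimality of the rate $\sqrt{\eps\log(1/\eps)}$ is equivalent to the search form of the Small-Set Expansion Hypothesis.

We have not determined the optimal constants. Under the hypothesis, the best additive error lies between $0.22$ and $0.379$. The best ratio achievable for every fixed average degree lies between $0.15$ and $0.74$, and the lower bound improves to $1/4$ for fixed maximum degree. It would be interesting to close these gaps, or to obtain comparable hardness from $\mathsf{P}\ne\NP$ alone. Another question is whether a constant factor can be achieved in time polynomial in $n$ and $1/\q$.

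\end{document}
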